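\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\def\mz{{\mathbb{Z}}}
\def\mq{{\mathbb{Q}}}
\def\cc{{\mathcal{C}}}

\begin{document}
\title{Helly dimension and B\'ezout's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Domokos and Szab\'o that linear
algebraic groups in characteristic zero have finite Helly dimension, with the
same explicit bound. The abelian case is settled by writing down a common
element of the cosets with the help of B\'ezout's identity. The rest follows by
passing to smaller and smaller subgroups.
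\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is the following theorem of Domokos and Szab\'o \cite{ds}.
For a linear algebraic group $G$ over an algebraically closed field of
characteristic zero, there is a number $d$ such that Zariski closed cosets in
$G$ have a common element as soon as any $d$ of them do. In this note we give a
simpler proof, which yields the same explicit value of $d$ (see
Theorem~\ref{thm:main}). The terminology comes from \cite{d:sep} for finite
groups, and from \cite{ds} in general:

\begin{definition}\label{def:helly}
A closed coset in $G$ is a set $gK$, where $g\in G$ and $K$ is a closed
subgroup. The Helly dimension $\kappa(G)$ is the least positive integer $d$
(or $\infty$, if there is none) such that among finitely many closed cosets
with no common element there are always at most $d$ with no common element.
\end{definition}

\noindent
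Here algebraic groups carry the Zariski topology, while finite groups and
$\mz^n$ are discrete.

Most of the work in the proof in \cite{ds} concerns finite linear groups, and
it has four parts. Finite abelian groups are reduced to $p$-groups by a lemma
on products of groups of coprime order. Abelian $p$-groups are treated by an
induction using socles. The Helly dimension is shown to be submultiplicative in
group extensions. Finally, the quotient by an abelian normal subgroup is
estimated by a bound from \cite{d:sep} in terms of subgroup chains.

In Section~\ref{sec:abel} these four parts are replaced by two observations.
The first is that Radon's proof \cite{radon} of Helly's theorem carries over to
cosets in $\mz^n$: instead of sorting the coefficients of an affine dependence
by sign, one applies B\'ezout's identity to them. This deals with all primes at
once. The second is that a coset which misses a normal subgroup $A$ meets at
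most half of the cosets of $A$. So for abelian $A$ we can halve its index at the
cost of $n+1$ cosets, and the Helly dimension of a quotient group never has to
be considered. In Section~\ref{sec:alggroup} we finish the proof using the same
two classical results as \cite{ds}: Jordan's Theorem, whose constant occurs in
the bound, and Platonov's Lemma. No result proved in \cite{ds} or \cite{d:sep}
is assumed.

Some steps have close precedents. For $n=1$, Lemma~\ref{lemma:bezout} is the
Chinese Remainder Theorem for arbitrary moduli; versions of higher order are
related to Huhn's $n$-distributive lattices \cite{huhn}. Arocha, Bracho and
Montejano \cite{abm} apply B\'ezout's identity to three cosets in $\mz$, and
pull back cosets from the circle group to $\mz$ as we do for diagonal matrices.
The halving is a relative form of the subgroup chain argument in \cite{d:sep}.
The reduction of the dimension is that of \cite{ds}, arranged as an induction
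in the manner of Proposition 5.1 in \cite{d:diag}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Abelian groups and abelian normal subgroups}\label{sec:abel}

\begin{lemma}\label{lemma:bezout}
We have $\kappa(\mz^n)\leq n+1$.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_m$ be a system of cosets in $\mz^n$ with empty intersection,
minimal with respect to inclusion, and suppose that $m\geq n+2$. For each $i$
choose $x_i\in\bigcap_{j\neq i}C_j$. The vectors $(x_i,1)\in\mq^{n+1}$ are
linearly dependent, so there are integers $a_1,\ldots,a_m$ with greatest common
divisor $1$ such that $\sum a_ix_i=0$ and $\sum a_i=0$. Take integers $b_i$ with
$\sum a_ib_i=1$, and set $x:=\sum a_ib_ix_i$. Then for every $j$ we have
\[
x=\sum_{i\neq j}a_i(b_i-b_j)\,x_i
\qquad\mbox{and}\qquad
\sum_{i\neq j}a_i(b_i-b_j)=1.
\]
A coset contains every integral combination of its elements with coefficient
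sum $1$. Hence $x\in C_j$ for all $j$, a contradiction.
\end{proof}

Both of our inductions pass to a subgroup in the following way.

\begin{lemma}\label{lemma:restrict}
Let $\cc$ be a finite system of closed cosets in $G$ with empty intersection.
If $s$ members of $\cc$ intersect in the coset $gK$, then $\cc$ has a subsystem
of size at most $s+\kappa(K)$ with empty intersection.
\end{lemma}

\begin{proof}
The sets $K\cap g^{-1}C$ $(C\in\cc)$ have no common element, and each of them is
empty or a closed coset in $K$. So we can select at most $\kappa(K)$ of them
with no common element. The corresponding members of $\cc$ have no common
element in $gK$; add the $s$ given members to them.
\end{proof}

From now on $k$ is an algebraically closed field of characteristic zero.

\begin{proposition}\label{prop:finite}
If $A$ is an abelian normal subgroup of a finite group $F\leq GL_n(k)$, then
\[\kappa(F)\leq (n+1)(1+\log_2[F:A]).\]
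\end{proposition}

\begin{proof}
We use induction on $[F:A]$. After conjugating $F$ we may assume that $A$
consists of diagonal matrices. Then $A$ lies in the image of the homomorphism
\[
\varphi:\mz^n\to GL_n(k),\qquad
v\mapsto{\mathrm{diag}}(\zeta^{v_1},\ldots,\zeta^{v_n}),
\]
where $\zeta$ is a primitive $|A|$th root of unity. Let $\cc$ be a system of
cosets in $F$ with empty intersection. The sets $\varphi^{-1}(C)$ $(C\in\cc)$
have no common element, and each of them is empty or a coset in $\mz^n$. By
Lemma~\ref{lemma:bezout} we can select at most $n+1$ members of $\cc$ whose
intersection $D$ satisfies $\varphi^{-1}(D)=\emptyset$, and hence
$D\cap A=\emptyset$.

If $D$ is empty (as it must be when $A=F$), we are done. Otherwise $D=gK$ for
some subgroup $K$ of $F$. Since $gK\cap A=\emptyset$, the subgroup $KA$ does not
contain $g^{-1}$. So it is a proper subgroup of $F$, and
\[[K:K\cap A]=[KA:A]\leq\tfrac12\,[F:A].\]
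The induction hypothesis for $K\cap A\trianglelefteq K$ gives
$\kappa(K)\leq(n+1)\log_2[F:A]$. Now apply Lemma~\ref{lemma:restrict} with
$s\leq n+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear algebraic groups}\label{sec:alggroup}

The two classical results that we need are the following.

\begin{itemize}
\item {\it Jordan's Theorem.} For each $n$ there is a constant $J(n)$ such that
every finite subgroup of $GL_n(k)$ has an abelian normal subgroup of index at
most $J(n)$. (See \S 36 in \cite{curtis-reiner} for $k=\mathbb{C}$. In general,
the entries of finitely many matrices generate a field that embeds into
$\mathbb{C}$.)
\item {\it Platonov's Lemma.} Every linear algebraic group over $k$ has a finite
subgroup that meets each of its connected components. (See Lemme 5.11 in
\cite{borel-serre}, or Theorem 1.1 in \cite{brion}.)
\end{itemize}

\begin{theorem}[Domokos and Szab\'o]\label{thm:main}
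Let $G$ be a linear algebraic group over $k$ having a faithful representation of
dimension $n$. Then
\[\kappa(G)\leq\dim(G)+(n+1)(1+\log_2 J(n)).\]
\end{theorem}

\begin{proof}
Set $b:=(n+1)(1+\log_2 J(n))$. We use induction on $\dim(G)$, with $n$ fixed.
Let $\cc$ be a finite system of closed cosets in $G$ with empty intersection.

If $\cc$ has a member $gK$ with $\dim(K)<\dim(G)$, then
$\kappa(K)\leq\dim(G)-1+b$ by the induction hypothesis, and we are done by
Lemma~\ref{lemma:restrict} with $s=1$.

Otherwise (in particular, when $\dim(G)=0$) each member of $\cc$ is a coset of a
subgroup containing the identity component of $G$, so it is a union of connected
components of $G$. Let $F$ be a finite subgroup meeting every component. Then
$\kappa(F)\leq b$ by Jordan's Theorem and Proposition~\ref{prop:finite}. Each set
$C\cap F$ $(C\in\cc)$ is empty or a coset in $F$, so we can select at most $b$
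members of $\cc$ whose intersection misses $F$. This intersection is a union of
components, hence it is empty.
\end{proof}

This completes the proof of Theorem 3.1 in \cite{ds}. We close with two remarks
that are not needed for it.

\begin{remark}{\rm
The bound applies to infinite systems of closed cosets as well, because the
Zariski topology is Noetherian. It also holds for any dense subgroup $\Gamma$ of
$G$ with the induced topology, and thus for groups of rational points over
arbitrary fields of characteristic zero. Indeed, use the same induction on
$\dim(G)$. A member $gK$ of $\cc$ with $\dim(\overline K)<\dim(G)$ is dealt with
by Lemma~\ref{lemma:restrict}. If there is no such member, then the closures
$\overline C$ $(C\in\cc)$ are unions of components of $G$. They have no common
element, since $\Gamma$ meets every component and $\Gamma\cap\overline C=C$. So
Theorem~\ref{thm:main} applies to them.}
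\end{remark}

\begin{remark}{\rm
In the arXiv version of \cite{ds}, Platonov's Lemma is quoted as saying that the
component group of a linear algebraic group $H$ is isomorphic to a subgroup of
$H$. In general it is only a quotient of a finite subgroup: the preimage of
$A_5\leq PGL_2(k)$ in $GL_2(k)$ has component group $A_5$, which does not embed
into $GL_2(k)$. The form stated above suffices for the argument in \cite{ds}
too.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
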